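\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Short proofs for edge-maximal graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Davies and Pfender on non-complete edge-maximal graphs that fail to triangulate a surface.

In Euler genus at most 2 the only such graphs are $K_7-e$ on the Klein bottle and $K_8-E(C_5)$ on the torus. We obtain this from one periodic sequence of edge flips.

On the orientable surface of genus $g\ge 2$, infinitely many such graphs are $\lfloor g/2\rfloor$ edges short of a triangulation. We obtain this from one count of handles, without using Huneke's theorem on triangulations of the double torus.
\end{abstract}

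\section{Introduction}

Graphs are finite and simple, and surfaces are closed and connected. A graph is \emph{edge-maximal} on a surface $\Sigma$ if it embeds on $\Sigma$, but no longer does so once any missing edge is added. Following Davies and Pfender~\cite{DP}, we call it \emph{Euler impure} if, in addition, it is not complete and does not triangulate $\Sigma$.

The sphere has no Euler impure graph. Franklin~\cite{Franklin} found that $K_7-e$ is Euler impure on the Klein bottle, and Harary, Kainen, Schwenk and White~\cite{HKSW} that $K_8-E(C_5)$ is Euler impure on the torus. Davies and Pfender showed that there are no further examples of such small genus.

\begin{theorem}[\cite{DP}]\label{projective}
No graph is Euler impure on the projective plane.
\end{theorem}

\begin{theorem}[\cite{DP}]\label{klein}
The only Euler impure graph on the Klein bottle is $K_7-e$.
\end{theorem}

\begin{theorem}[\cite{DP}]\label{torus}
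The only Euler impure graph on the torus is $K_8-E(C_5)$.
\end{theorem}

They also settled the conjecture from~\cite{HKSW} that each orientable surface $\mathbb{S}_g$ of genus $g\ge1$ has an Euler impure graph. An $n$-vertex graph on a surface of Euler genus $\varepsilon$ is \emph{$d$ edges short} (of a triangulation) if it has $3(n+\varepsilon-2)-d$ edges.

\begin{theorem}[\cite{DP}]\label{high}
For each $g\ge2$, infinitely many edge-maximal graphs on $\mathbb{S}_g$ are exactly $\lfloor g/2\rfloor$ edges short.
\end{theorem}

Kainen~\cite{Kainen} had asked how many edges short an edge-maximal graph can be. Theorem~\ref{high} has the right order of magnitude, by a linear upper bound of McDiarmid and Wood~\cite{MW} that was later sharpened by Davies and Thomassen~\cite{DT}. The following variant answers a question from~\cite{MW}.

\begin{theorem}[\cite{DP}]\label{super}
For all $g\ge2$ and $n\ge1$, there are infinitely many graphs $G$ on $\mathbb{S}_g$ that are at least $n$ edges short, such that every graph on $\mathbb{S}_g$ obtained by adding edges to $G$ is at least $\lfloor g/2\rfloor$ edges short.
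\end{theorem}

We reprove all five theorems. The proofs in~\cite{DP} are the only earlier ones that we know of.

For Theorems~\ref{projective}--\ref{torus}, Davies and Pfender take from an atlas the embeddings of $K_4$ with a 4-face, and extend each of them by flipping edges. We keep their idea of repeatedly flipping a diagonal of a 4-face, but we do not list embeddings. Each flip defines a homology class modulo~2. Since the homology has dimension at most 2, the flipped edges satisfy one of two recurrences, and these give the two exceptional graphs. The first assertion of our Lemma~\ref{recurrence} corresponds to \cite[Lemma~2.4]{DP}. Flip sequences are also a standard tool for embedding nearly complete graphs, see Sun~\cite{Sun2}, and the adjacency of consecutive neighbours is exploited in~\cite{MW,DT}.

For Theorems~\ref{high} and~\ref{super} we keep the idea from~\cite{DP} of attaching copies of $K_8$ by tubes. Their hanging ladders, join theorem and induction are replaced by Lemma~\ref{count}, a form of the usual argument that genus is additive (see~\cite{MT}). The property of $K_8$ that is needed, Lemma~\ref{K8}, is due to Sun~\cite{Sun}. In~\cite{DP} it is deduced from Huneke's theorem~\cite{Huneke} that $\mathbb{S}_2$ has no 9-vertex triangulation. We prove it directly.

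Besides basic surface topology, we use only that $K_7$ embeds on the torus, $K_8$ on $\mathbb{S}_2$ \cite{Ringel}, and $K_7-e$ on the Klein bottle~\cite{Franklin}. As in~\cite{DP}, we do not reprove that the two exceptional graphs are Euler impure.

Embeddings need not be cellular. A \emph{$k$-face} is a face that is a disk bounded by a cycle of length $k$. The \emph{rotation} at $v$ is the cyclic order of its neighbours, and consecutive neighbours $u,w$ determine a \emph{corner} $uvw$. If a connected graph with at least three vertices is $d$ edges short, then Euler's formula gives
\begin{equation}\label{euler}
d=\sum_F\bigl(\ell(F)-3\chi(F)\bigr),
\end{equation}
where $\ell(F)$ is the boundary length of the face $F$ and $\chi(F)$ is its Euler characteristic. A disk contributes $\ell(F)-3\ge0$, and any other face contributes at least 3.

Section~2 treats Euler genus at most 2. Section~3, which can be read independently, treats higher genus. Section~4 contains two questions.

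\section{Surfaces of low genus}

Throughout this section $G$ is Euler impure on a surface $\Sigma$ of Euler genus $\varepsilon\le2$. A set of vertices is \emph{cofacial} if it lies on the boundary of a single face in some embedding of $G$ on $\Sigma$. By maximality, cofacial sets are cliques. In particular, consecutive vertices of a rotation are adjacent. Also $G$ is connected, since otherwise some face would meet two components.

To \emph{flip} an edge is to erase it and redraw it through a face incident with both its ends. This merges the faces on the two sides of its old position. Our first goal is to show that all faces are 3-faces or 4-faces.

\begin{lemma}\label{connected}
Let $K$ be cofacial with $|K|\ge3$. Then $K$ is the vertex set of a $|K|$-face in some embedding. Moreover, $G-K$ is connected and every vertex of $K$ has a neighbour in $G-K$.
\end{lemma}

\begin{proof}
Inside a face incident with all of $K$, draw a star with leaves $K$ and thicken it to a disk $F$. Redrawing $|K|$ edges along the boundary of $F$ makes $F$ a face.

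Let $u\in K$ have a neighbour in a component $C$ of $G-K$. Flip into $F$ all edges of $G[K]$ at $u$ that are not on $F$. The neighbours of $u$ outside $K$ are now consecutive in its rotation, and are flanked by the two neighbours of $u$ on $F$. So they all lie in $C$, and these two vertices of $F$ have neighbours in $C$ too. Such a $u$ exists as $G$ is connected and not complete. Going around $F$ proves the lemma.
\end{proof}

Every vertex lies in a cofacial triple, so $G$ has minimum degree at least 3. Hence two corners at a vertex never use the same pair of edges.

\begin{lemma}\label{five}
A cofacial set has at most four vertices.
\end{lemma}

\begin{proof}
Let $K$ be cofacial with $|K|\in\{5,6\}$, and take a face $F$ as in Lemma~\ref{connected}. Contracting $G-K$ and discarding loops and parallel edges gives an embedding of $K_{|K|+1}$ with $F$ as a face. As $K_7$ is $3\varepsilon-6\le0$ edges short, \eqref{euler} shows that no six vertices are cofacial. So $|K|=5$. As $K_6$ is $3\varepsilon-3$ edges short, $\varepsilon=2$ and the faces of $K_6$ are $F$, one 4-face and seven 3-faces.

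The five faces at the contracted vertex make up the face $R$ of $G[K]$ that contains $G-K$. Thus $R$ is a disk of boundary length 5 or 6 that visits all of $K$. The remaining three faces are faces of $G$. None of them uses two consecutive edges of $F$, so together they use at most $1+1+2$ edges of $F$. Hence we can label $F=12345$ so that $R$ uses the edge $12$ and visits $1$ only once.

Let $A$ and $B$ be the other two faces of $G[K]$ at $1$. Flipping $13$ and $14$ into $F$ merges $A$ and $B$ with a face of $G$ that contains a neighbour $w\notin K$ of $1$. So $\{1,3,4,5,w\}$ is cofacial, and neither $A$ nor $B$ contains $2$. In $G[K]$, each of $4$ and $5$ has only one corner outside $F$ that avoids $2$, so each lies on at most one of $A,B$. Therefore $A$ and $B$ are the 3-faces $134$ and $135$.

This determines the rotations of $G[K]$ at $1,3,4,5$, and shows that the boundary of $R$ contains the walks $2142$ and $2352$. The corner $123$ belongs to $F$, so $R$ is the hexagon $142352$. The last face is then the 3-face $245$. The edges from $w$ to $1,3,4,5$ cut $R$ into two triangles and the quadrilaterals $w423$ and $w521$ (Figure~\ref{hexagon}). By Lemma~\ref{connected}, $G-\{1,3,4,5,w\}$ is connected. So the triangles have no vertex inside, and a quadrilateral with a vertex inside has a neighbour of $2$ inside.

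Suppose that $w423$ has a vertex inside but does not contain an edge $2w$. Then a vertex inside it is next to $4$ in the rotation at $2$. Flipping $24$ into $F$ makes this vertex cofacial with $5$, to which it cannot be adjacent. The same applies to $w521$, with $4$ and $5$ exchanged. Hence a quadrilateral that does not contain an edge $2w$ is a face. At least one of the two is therefore a face, so $2w$ is an edge. After flipping $2w$ into that face if necessary, the other is a face as well. Thus $G=K_6$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=2pt,font=\small}]
\node (v1) at (120:1.4) {$1$};
\node (v4) at (60:1.4) {$4$};
\node (v2) at (0:1.4) {$2$};
\node (v3) at (-60:1.4) {$3$};
\node (v5) at (-120:1.4) {$5$};
\node (u2) at (180:1.4) {$2$};
\node (w) at (0,0) {$w$};
\draw (v1)--(v4)--(v2)--(v3)--(v5)--(u2)--(v1);
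\draw (v1)--(w)--(v3) (v4)--(w)--(v5);
\end{tikzpicture}
\caption{The disk $R$.}\label{hexagon}
\end{figure}

\begin{lemma}\label{faces}
In every embedding of $G$, each face is a 3-face or a 4-face, and each diagonal of a 4-face is an edge lying on two 3-faces.
\end{lemma}

\begin{proof}
Suppose that a face $M$ has two corners at a vertex $u$. By Lemma~\ref{five} they are $xuv$ and $vuy$, where $u,v,x,y$ are the four vertices of $M$. Both sides of $uv$ lie on $M$, so $M$ also has the corners $uvx$ and $uvy$. By Lemma~\ref{connected}, the rotation at $u$ reads $y,v,x,w$ with $w$ not on $M$. Flip $ux$ so that it closely follows the corner $uvx$. The rest of $M$ merges with the face at the corner $xuw$, making $u,v,x,y,w$ cofacial. This contradicts Lemma~\ref{five}.

So each face is bounded by a single cycle of length 3 or 4. If it were not a disk, we could redraw one of its edges along a non-separating arc in it. That edge would have the same face on both sides, which we have just excluded.

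Finally, flipping a diagonal into its 4-face merges the two faces on that diagonal into a face of length at most 4. So both were 3-faces.
\end{proof}

As $G$ does not triangulate $\Sigma$, it has an embedding $\Pi_0$ with a 4-face $Q_0$. Call its diagonals $e_0,e_1$. Given an embedding $\Pi_{i-1}$ with a 4-face $Q_{i-1}$ with diagonals $e_{i-1},e_i$, flip $e_i$ into $Q_{i-1}$ to obtain $\Pi_i$. The two 3-faces on the old $e_i$ merge into a 4-face $Q_i$. One of its diagonals is $e_i$, and we call the other $e_{i+1}$. This step is reversible, so everything is defined for all $i\in\mathbb{Z}$. There are finitely many cellular embeddings up to homeomorphism, so the sequence $(e_i)$ is periodic.

We regard edges as pairs of vertices, and write $e+v$ for the triangle with edge $e$ and third vertex $v$. Any three consecutive edges $e_{i-1},e_i,e_{i+1}$ are pairwise disjoint. Indeed, a common end $v$ of $e_{i-1}$ and $e_{i+1}$ would have two corners on the same pair of edges in $\Pi_{i-1}$, one in $Q_{i-1}$ and one in the face $e_i+v$. A 3-face on $e_i$ is not disturbed by flipping an edge disjoint from $e_i$, so
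\begin{equation}\label{triangles}
e_i+v\text{ is a face of }
\begin{cases}
\Pi_i,\ \Pi_{i+1},\ \Pi_{i+2}&\text{if }v\in e_{i-1},\\
\Pi_{i-1},\ \Pi_{i-2},\ \Pi_{i-3}&\text{if }v\in e_{i+1}.
\end{cases}
\end{equation}

Recall that $H_1(\Sigma;\mathbb{Z}_2)$ has dimension $\varepsilon$, and that counting crossings modulo 2 defines a non-degenerate symmetric bilinear form on it. The drawings of $e_i$ in $\Pi_{i-1}$ and $\Pi_i$ together form a closed curve. Let $\gamma_i$ be its class. These drawings run across the disks $Q_i$ and $Q_{i-1}$ respectively, and can be pushed to their boundaries. Hence
\begin{equation}\label{classes}
\gamma_i\text{ is the class of }e_i+v\text{ as drawn in }
\begin{cases}
\Pi_i&\text{if }v\in e_{i+1},\\
\Pi_{i-1}&\text{if }v\in e_{i-1}.
\end{cases}
\end{equation}

\begin{lemma}\label{form}
For all $i$ we have $\gamma_i\cdot\gamma_{i+1}=1$ and $\gamma_i\cdot\gamma_{i+2}=0$.
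\end{lemma}

\begin{proof}
The curves defining $\gamma_i$ and $\gamma_{i+1}$ cross exactly once, inside $Q_i$. If $e_{i+1}=uv$, then $\gamma_i$ and $\gamma_{i+2}$ are represented in $\Pi_{i+1}$ by the disjoint triangles $e_i+u$ and $e_{i+2}+v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}]
By Lemma~\ref{form}, every $\gamma_i$ is non-zero and $\gamma_1\ne\gamma_2$, as their products with $\gamma_0$ differ. So $\varepsilon=2$.
\end{proof}

Now that $\varepsilon=2$, exactly one non-zero class is orthogonal to $\gamma_{i+2}$. Hence $\gamma_{i+4}=\gamma_i$, and consequently
\begin{equation}\label{odd}
\gamma_i\cdot\gamma_{i+3}=\gamma_i\cdot\gamma_{i+5}=1.
\end{equation}

\begin{lemma}\label{recurrence}
The edges $e_i$ and $e_{i+3}$ share exactly one vertex $x_i$. Define $y_i$ and $z_i$ by $e_i=x_iy_i=x_{i-3}z_i$. Then there is $p\in\{4,5\}$ such that $z_{i+p}=y_i$ for all $i$.
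\end{lemma}

\begin{proof}
We take $i=0$ to simplify notation. In $\Pi_2$, the classes $\gamma_0$ and $\gamma_3$ are represented by $e_0+u$ and $e_3+v$ with $u\in e_1$ and $v\in e_2$. By \eqref{odd} these triangles meet, so $e_0$ meets $e_3$. If $e_0=e_3$, then applying \eqref{triangles} to the two faces on this edge in $\Pi_1$ gives $e_{-1}=e_4$. This is impossible, since $e_2$ meets $e_{-1}$ but not $e_4$.

The triangle $x_0y_0y_1$ represents $\gamma_0$ in $\Pi_0$. Each of $e_1,\dots,e_4$ has an end outside it, so it is drawn the same way in $\Pi_4$. There, by \eqref{classes} and \eqref{odd}, it meets the triangle $e_5+x_1=x_1x_2z_5$. It avoids $x_1$ and $x_2$, and $x_0\in e_3$ is not in $e_5$. So $z_5\in\{y_0,y_1\}$.

Thus $z_{i+5}\in\{y_i,y_{i+1}\}$ for all $i$. If $z_{i+5}=y_{i+1}$ for some $i$, then $z_{i+6}\ne z_{i+5}$ forces $z_{i+6}=y_{i+2}$, and so on. By periodicity, the same alternative holds for every $i$.
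\end{proof}

Let $U$ be the set of all ends of the edges $e_i$.

\begin{lemma}\label{rotation}
We have $|U|=p+3$. In $\Pi_{i+1}$, the vertices of $U\setminus\{x_i\}$ appear consecutively in the rotation at $x_i$, from $y_{i+1}$ to $z_{i+2}$, with 3-faces between them.
\end{lemma}

\begin{proof}
Each vertex of $U$ recurs, in both directions, after 3 or $p$ steps. So $U=e_0\cup\dots\cup e_{p-1}$, which consists of the six ends of $e_0,e_1,e_2$, the vertex $z_3$ and, if $p=5$, the vertex $z_4=y_{-1}$. These are distinct.

Take $i=0$. By \eqref{triangles}, $\Pi_1$ has the faces $e_1+x_0$ and $e_2+x_0$, the faces $e_3+v$ for $v\in e_4$, and the faces $e_0+v$ for $v\in e_{-1}$. So the rotation at $x_0$ contains the strings
\[
y_1,\ x_1,\ z_3,\ z_4\qquad\text{and}\qquad y_{-1},\ y_0,\ x_{-1},\ z_2.
\]
They overlap in $(z_3,z_4)=(y_{-1},y_0)$ if $p=4$, and in $z_4=y_{-1}$ if $p=5$. Together they list $U\setminus\{x_0\}$.
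\end{proof}

\begin{lemma}\label{all}
We have $V(G)=U$. If $p=5$, then $y_0,\dots,y_4$ are distinct, none of them is an $x_j$, and the non-edges of $G$ are the five pairs $y_iy_{i+2}$.
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices of $U$ that are not an $x_j$. By Lemma~\ref{rotation}, every non-edge of $G[U]$ has both ends in $N$. A vertex of $N\cap e_i$ equals both $y_i$ and $z_i$, so it equals $y_j$ for all $j\equiv i\pmod p$. Since $y_i$ and $y_{i+1}$ are adjacent, every non-edge has the form $y_iy_{i+2}$.

As $G[U]$ has a 4-face, \eqref{euler} gives it at least one non-edge if $p=4$, and at least five if $p=5$. So for $p=5$ all $y_i$ lie in $N$ and all five pairs are non-edges. For $p=4$, the set $N$ contains the $y_i$ for all $i$ of one parity. In both cases, for every $i$ either $y_i=z_i$ or $y_{i+3}=z_{i+3}$. That is, each $x_i$ equals $x_{i-3}$ or $x_{i+3}$.

Call a face \emph{outer} if it has a vertex outside $U$. Our flips do not change outer faces. So the set $X$ of edges with an outer face on exactly one side is the same in every $\Pi_i$. It lies in $G[U]$ and has even degree at each vertex. It suffices to show that $X$ is empty, for then no face is outer.

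By Lemma~\ref{rotation}, the edges of $X$ at $x_i$, if there are any, are $x_iy_{i+1}$ and $x_iz_{i+2}$. If $x_i=x_{i+3}$, then $x_iy_{i+4}$ would have to be one of them, whereas $e_{i+4}$ contains neither $y_{i+1}$ nor $z_{i+2}$. Hence $X$ has no edge at any $x_i$, and no $x_i$ lies on an outer face.

It follows that $y_{i+1}x_iz_{i+2}$ is a corner in $\Pi_{i+1}$. The edge $y_{i+1}z_{i+2}$ lies on $Q_{i+1}$, so by Lemma~\ref{faces} it is not a diagonal of a 4-face. Thus this corner belongs to a 3-face, and neither face on $y_{i+1}z_{i+2}$ is outer. This excludes from $X$ all edges of $G[N]$ of the form $y_jy_{j+1}$. At most one edge of $G[N]$ remains, so $X$ is empty by parity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{klein} and \ref{torus}]
If $p=4$, then $G$ is a spanning subgraph of $K_7-e$. Since $K_7$ embeds on the torus and $K_7-e$ on the Klein bottle, maximality forces $\Sigma$ to be the Klein bottle and $G=K_7-e$.

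If $p=5$, then $G=K_8-E(C_5)$. The triangles $x_0y_0y_1$ and $e_4+x_2=x_1y_4x_2$ are disjoint, and represent $\gamma_0$ and $\gamma_4=\gamma_0$ in $\Pi_4$. So $\gamma_0\cdot\gamma_0=0$, and likewise $\gamma_1\cdot\gamma_1=0$. These two classes span the homology, so $\Sigma$ has no one-sided curve and is the torus.
\end{proof}

\section{Orientable surfaces of high genus}

We first prove the property of $K_8$ on which the construction rests.

\begin{lemma}[Sun \cite{Sun}]\label{K8}
In any embedding of $K_8$ on $\mathbb{S}_2$, two of the faces are 4-faces and the rest are 3-faces.
\end{lemma}

\begin{proof}
The graph is two edges short, so by \eqref{euler} the only alternative is one 5-face $F=12345$ with all other faces being 3-faces. Let $K=\{1,\dots,5\}$, with arithmetic modulo 5, and let $a,b,c$ be the other vertices. Orient the faces coherently. Then each \emph{arc} (directed edge) lies on exactly one face. In this proof all walks are directed.

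Call $uvw$ a \emph{turn} if it is part of a facial walk of the induced embedding of $K_5$ on $K$. The turns at $v$ permute its four neighbours cyclically. So no turn has the form $uvu$, and the reverse of a turn is not a turn. A 3-face within $K$ must therefore be one of the triangles $T_i=(i,i+3,i+2)$.

The \emph{link} of $a$ is the directed cycle formed by the arcs $uv$ for which $uva$ is a face. Deleting $b$ and $c$ from it leaves the \emph{paths of $a$}, which partition $K$, and similarly for $b$ and $c$. Consecutive arcs of such a path form a turn. If $a,b,c$ span a face, each has one path, with four arcs. Otherwise each has two paths, with three arcs in total.

Each of the 15 arcs within $K$ that are not on $F$ lies on exactly one path or face $T_i$. So one $T_i$ is a face in the first case, and two are in the second. As $T_i$ and $T_{i+2}$ share an arc, we may assume that these faces are $T_1=143$ and, in the second case, $T_2=254$. Given the turns of $F$ and $T_1$, the other turns at $3$ and $4$ must be $135$, $532$, $241$ and $542$.

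Suppose that $a,b,c$ span a face. At each of $2$ and $5$, the three corners of $K_5$ outside $F$ each contain an edge to one of $a,b,c$. So no two of $a,b,c$ are consecutive there, and all three paths have their ends in $\{1,3,4\}$. The arc $13$ is thus the first or last arc of its path. Both $45213$ and $42513$ use an arc of $F$, so this path is $13524$. Likewise $41253$ and $41523$ use an arc of $F$, so the path containing $41$ is $35241$. These two paths share the arc $52$, a contradiction.

Suppose now that $T_1$ and $T_2$ are faces. The rules for turns force the facial walk $415324$ of $K_5$. All edges from $4$ to $a,b,c$ lie in the corner $241$, so we may assume that $24a$, $a4b$, $b4c$ and $c41$ are faces. Then the link of $c$ contains $b41\dots ra$ and the link of $a$ contains $cr'\dots24b$, for some $r,r'\in K$. Both faces $rac$ and $cr'a$ use the arc $ac$, so $r=r'$. Hence $415324$ splits at $r$ into a path of $c$ and a path of $a$. Each has at most three arcs, so $r\in\{5,3\}$. If $r=5$, the other path of $c$ is the arc $32$, which already lies on the path $5324$ of $a$. If $r=3$, the other path of $a$ is the arc $15$, which already lies on the path $4153$ of $c$.
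\end{proof}

For the rest of this section let $g\ge2$ and $k=\lfloor g/2\rfloor$.

\begin{lemma}\label{count}
Let $G$ be a connected graph on $\mathbb{S}_g$ with disjoint subgraphs $B,H_1,\dots,H_k$. Suppose that $B$ is connected and has genus at least $g-2k$, that each $H_i$ is a copy of $K_8$, and that each $G-V(H_i)$ is connected. Then $G$ is at least $k$ edges short.
\end{lemma}

\begin{proof}
Take disjoint regular neighbourhoods $N_0,\dots,N_k$ of $B,H_1,\dots,H_k$, and cut $\mathbb{S}_g$ along all their boundary circles. Let $D$ be the multigraph whose vertices are the resulting pieces and whose edges are these circles. Adding up Euler characteristics shows that $g$ is the sum of the genera of the pieces plus the cycle rank of $D$. Now $N_0$ has genus at least $g-2k$. Each other $N_i$ has genus at least 2, since $K_8$ has too many edges for the torus. These bounds already add up to $g$. So $N_1,\dots,N_k$ have genus exactly 2, and $D$ is a tree.

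Capping off $N_i$ with disks gives an embedding of $H_i$ on $\mathbb{S}_2$. By Lemma~\ref{K8}, two boundary circles of $N_i$ run along 4-cycles. As $D$ is a tree, distinct boundary circles of $N_i$ lie in distinct faces of $H_i$ on $\mathbb{S}_g$. So $H_i$ has two faces of boundary length 4. The connected graph $G-V(H_i)$ lies in a single face of the complete graph $H_i$, so one of these two is a face of $G$. This gives $k$ distinct faces of boundary length 4, and \eqref{euler} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $B$ be any triangulation with at least $k$ faces of $\mathbb{S}_{g-2k}$, which is the sphere or the torus. In the latter case $B$ has too many edges to be planar. Take $k$ copies $H_1,\dots,H_k$ of $K_8$, each embedded on its own $\mathbb{S}_2$. For each $i$, remove a 4-face $u_1u_2u_3u_4$ of $H_i$ and a new face $v_1v_2v_3$ of $B$, and join the two holes by a tube. Triangulate the tube with the edges
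\[
v_1u_1,\quad v_1u_2,\quad v_2u_2,\quad v_2u_3,\quad v_3u_3,\quad v_3u_4,\quad v_3u_1.
\]
The result is a graph $G$ on $\mathbb{S}_g$ with $k$ 4-faces and otherwise only 3-faces, so it is exactly $k$ edges short. If $G+e$ embedded on $\mathbb{S}_g$, it would be $k-1$ edges short, contrary to Lemma~\ref{count}. So $G$ is edge-maximal. There are infinitely many such $G$, because $B$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Take $G$ as above and attach any number $m\ge n$ of pendant vertices to $B$. The new graph embeds on $\mathbb{S}_g$ and is $k+2m$ edges short. Every graph on $\mathbb{S}_g$ obtained from it by adding edges satisfies the hypotheses of Lemma~\ref{count}.
\end{proof}

\section{Further work}

We close with two questions suggested by the proofs.

\begin{enumerate}
\item Can the method of Section~2 be carried to Euler genus 3? Davies and Pfender~\cite{DP} conjecture that Dyck's surface has exactly two Euler impure graphs. Lemma~\ref{connected} holds on every surface, but Lemma~\ref{five} and the relation $\gamma_{i+4}=\gamma_i$ both use $\varepsilon\le2$.

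\item Can the constant in Theorem~\ref{high} be improved by replacing $K_8$? In Lemma~\ref{count}, each copy of $K_8$ uses two handles and forces one missing edge. A graph with a better ratio would narrow the gap to the upper bound in~\cite{DT}.
\end{enumerate}

\end{document}
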